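\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Coulomb Gap and the Crossover in the Frequency Dependent Conductivity of Electron Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero temperature AC conductivity of a three dimensional electron glass is derived in the resonant pair approximation, with the Coulomb interactions of the surrounding localized electrons treated exactly. For a flat bare density of states and random background charges, we prove that at high frequency the factor $\hbar\omega+U$ in the law of Shklovskii and Efros becomes $\hbar\omega+U_*$. The energy $U_*$ is an explicit function of the pair interaction $U$ and the Coulomb gap width $\Delta$, valid for any ratio of the two. It equals $U-2\sqrt{\pi}\Delta$ for $U\gg\Delta$ and turns negative for $U<3.95\Delta$. In the latter regime the conductivity exponent, with the usual logarithmic factor removed, overshoots its Fermi glass value of 2. We also prove that the Coulomb gap cannot produce an ideal kink between linear and quadratic behavior.
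\end{abstract}

\maketitle

\section{Introduction}

A doped semiconductor on the insulating side of the metal-insulator transition absorbs radiation by moving electrons between localized states. The frequency dependence of this absorption reveals how strongly the electrons interact, and Helgren, Armitage and Gr\"uner used it to classify electron glasses \cite{Helgren04,Helgren02}. In Si:P they found a Coulomb glass regime with $\sigma_1\propto\omega$, followed at higher frequency by a Fermi glass regime with $\sigma_1\propto\omega^2$. They identified the boundary with the Coulomb energy $U$ of the absorbing pair of sites, as in the theory of Shklovskii and Efros (SE) \cite{SE81,ES85}. Lee and Stutzmann had identified the same boundary in Si:B with the Coulomb gap width $\Delta$ \cite{Lee01}. Both groups saw a far more abrupt crossover than the SE formula gives.

That formula cannot decide between the two views, because it leaves the Coulomb gap out. Hering et al.\ singled out $U\approx2\Delta$ as the experimentally relevant case in which its validity is unknown \cite{Hering07}. To our knowledge the crossover at comparable $U$ and $\Delta$ has been treated only by simulation or by assuming a form for the density of states (DOS).

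The purpose of this work is to obtain exact results for all values of $U/\Delta$. We place a quantum resonant pair in the true ground state of a classical Coulomb glass and retain its stability against every many-electron rearrangement. The main result is that the SE factor $\hbar\omega+U$ is replaced by $\hbar\omega+U_*$, where
\begin{equation}
U_*=\frac{U}{3}\left(4-e^{-2\sqrt{\pi}\,\Delta/U}\right)-\frac{8\sqrt{\pi}}{3}\,\Delta ,
\label{eq:main}
\end{equation}
with a remainder bounded by a constant times $\Delta(\Delta/\hbar\omega)^{1/3}$ for $\hbar\omega\ge2\sqrt\pi\Delta$. The two proposed energy scales are the two limits of this expression. A second result, valid at every frequency, limits how abrupt the crossover can be. We do not obtain the whole low frequency curve for $U\lesssim\Delta$, and we make no fit to data.

\section{Background}

\subsection{Absorption by Resonant Pairs}

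Two sites a distance $r$ apart are coupled by a tunnelling amplitude $I=I_0e^{-r/\xi}$, where $\xi$ is the localization length. Absorption at photon energy $\Omega=\hbar\omega$ is dominated by pairs of length $r_\omega=\xi\ln(2I_0/\Omega)$. For $r_\omega\gg\xi$ we write
\begin{equation}
\sigma_1(\omega)=\frac{\pi^2}{3}e^2N_0^2\,\xi\,r_\omega^4\,\omega\,F(\Omega),
\label{eq:sigma}
\end{equation}
where $N_0$ is the bare DOS. We call $F$ the crossover function. It is the width of the range of mean site energies in which a pair holds exactly one electron. Mott's law \cite{Mott} is $F=\Omega$. SE included the repulsion $U=e^2/\varepsilon_1r_\omega$ between two electrons on the pair, $\varepsilon_1$ being the dielectric constant, and found
\begin{equation}
F_{\rm SE}=\Omega+U .
\label{eq:SE}
\end{equation}

The exponent of $\sigma_1$, with the logarithmic variation of $r_\omega$ removed, is $\alpha=1+d\ln F/d\ln\Omega$ at fixed pair length. According to Eq.~(\ref{eq:SE}), $\alpha$ needs a factor of 81 in frequency to rise from 1.1 to 1.9, and it never reaches 2.

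\subsection{The Coulomb Gap}

Interactions deplete the DOS near the Fermi level \cite{ES75} over a width
\begin{equation}
\Delta=e^3N_0^{1/2}/\varepsilon_1^{3/2}.
\end{equation}
In terms of the Thomas-Fermi wave number $\kappa=(4\pi e^2N_0/\varepsilon_1)^{1/2}$, one has $e^2\kappa/\varepsilon_1=2\sqrt\pi\Delta$ and $\kappa r_\omega=2\sqrt\pi\Delta/U$. SE treated the opposite limit $\Delta\gg U\gg\Omega$ by inserting a parabolic single particle DOS into the pair distribution \cite{SE81,ES85}.

Simulations have found crossovers sharper than Eq.~(\ref{eq:SE}) \cite{Basylko04,Matulewski05}. Ormont and Zvyagin ascribe the sharpness instead to a change from variable to fixed hopping distance \cite{Ormont20}, a mechanism that lies outside the regime $r_\omega\gg\xi$ considered here.

The relaxation of a Coulomb glass around an added charge, known as an electronic polaron, and the average screening that results were discussed by Baranovskii, Shklovskii and Efros \cite{BSE80,BSE84}. The energy $e^2\kappa/\varepsilon_1$ appears as the Onsager reaction in the mean field theory of M\"uller and Pankov \cite{Muller07}. The calculation below uses this picture but no mean field approximation.

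\section{Model}

We set $e^2/\varepsilon_1=1$. The glass, which we call the host, occupies a periodic cubic lattice of side $L$ and unit spacing. Site $i$ carries the charge $Q_i=n_i-b_i$, where $n_i$ is an integer and the background charges $b_i$ are independent and uniform on $[0,1)$. The host energy is $\frac12Q\cdot KQ$, with
\begin{equation}
K=W+V,\quad V=4\pi D^{-1},\quad D=L^{-2}-\nabla^2 .
\end{equation}
Here $\nabla^2$ is the lattice Laplacian, so that $V$ is the lattice Coulomb potential. The term $L^{-2}$ only regularizes the zero mode. The on-site value $V_0=V(0)$ is bounded, and we assume $W>2V_0$.

Each site thus offers a ladder of levels with spacing $W$ and a random offset. The bare DOS is flat, $N_0=1/W$, and $\kappa^2=4\pi/W$. Models of this kind are familiar from arrays of grains \cite{Kaplan03,Zhang04}.

The pair consists of two further spinless levels, at lattice points $y_1=0$ and $y_2$ a distance $r$ apart. With $v_a=V(\,\cdot-y_a)$ and $U=V(y_2)$,
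\begin{align}
H={}&\tfrac12Q\cdot KQ+\sum_{a=1,2}\hat n_a(\epsilon_a+v_a\cdot Q)\nonumber\\
&+U\hat n_1\hat n_2-I(c_1^\dagger c_2+c_2^\dagger c_1).
\label{eq:H}
\end{align}
The energies $\epsilon_a$, measured from the Fermi level, are spread with the constant density $N_0$. The system is in the ground state of $H$. As in the SE theory, the absorption is summed over pairs taken one at a time. This is the physical approximation on which the paper rests: electrons tunnel within the absorbing pair, while the host is classical.

We work in the wide band limit, in which first $L\to\infty$ and then $W\to\infty$, with $\kappa r$ and $\Omega/\kappa$ fixed. The lattice then drops out, $U=1/r$ and $\kappa=2\sqrt\pi\Delta$. Estimates of energies are understood up to terms $o(\kappa)$ in this limit. They therefore hold for both the upper and the lower limit of $F/\kappa$, whose convergence we neither need nor prove. All bounds are independent of the direction of the pair. The letter $C$ denotes numerical constants independent of $\kappa r$, and a bar denotes the disorder average.

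Two host parameters will appear,
\begin{align}
A&=v_1\cdot K^{-1}v_1,\nonumber\\
B&=\tfrac12(v_1-v_2)\cdot K^{-1}(v_1-v_2).
\end{align}
Since $VK^{-1}V=4\pi[D^{-1}-(D+\kappa^2)^{-1}]$ is the difference of a Coulomb and a Yukawa potential, in the limit
\begin{equation}
A=\kappa,\qquad B=\kappa-\frac{1-e^{-\kappa r}}{r}.
\label{eq:AB}
\end{equation}
In particular $0\le B\le\kappa$ and $UB\le\kappa^2/2$.

\section{Analysis and Results}

\subsection{The Crossover Function}

The host charges commute with $H$. For given $Q$ the pair has Hartree levels $E_a=\epsilon_a+v_a\cdot Q$. Write
\[
E=\frac{E_1+E_2}{2},\quad E_2-E_1=\Omega\cos\theta,\quad 2I=\Omega\sin\theta ,
\]
and $c=\cos\theta$. The one-electron states have energies $E\mp\Omega/2$. The lower one puts the charge $p=(1+c)/2$ on site 1 and creates the potential $v=pv_1+(1-p)v_2$.

Let $z=Q+K^{-1}v$. If the potential of the pair changes by $w$, the host can lower its energy by
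\begin{equation}
P(w)=\max_m\left[-m\cdot(Kz+w)-\tfrac12m\cdot Km\right],
\label{eq:P}
\end{equation}
where $m$ runs over all integer vectors. This polaron energy is nonnegative and convex in $(z,w)$.

Adding an electron to the pair, or removing one, changes its potential by
\[
w_+=(1-p)v_1+pv_2,\qquad w_-=-v,
\]
respectively. We write $P_\pm=P(w_\pm)$. Rotating the one-electron state to an angle $\theta'$ costs $\frac\Omega2[1-\cos(\theta-\theta')]$ and changes the potential by $sh$, where $s=\cos\theta'-c$ and $h=(v_1-v_2)/2$. Hence $Q$, together with the lower pair state, is the ground state of $H$ if and only if
\begin{gather}
P_+-U-\Omega/2\le E\le\Omega/2-P_- ,\label{eq:window}\\
P(sh)\le\tfrac\Omega2[1-\cos(\theta-\theta')]\quad(0\le\theta'\le\pi).\label{eq:dipole}
\end{gather}

At fixed $Q$ the map from $\epsilon_a$ to $E_a$ is a translation. Summing over $n$ and averaging over $b$ therefore amounts to integrating over all $z$ at fixed $E$, $\Omega$ and $\theta$. The case $\theta'=\theta$ of Eq.~(\ref{eq:dipole}) confines $z$ to
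\[
\mathcal V=\{z:\ m\cdot Kz+\tfrac12m\cdot Km\ge0\ \text{for all }m\}.
\]
This is the Voronoi cell of the integer lattice in the metric $K$, a symmetric convex polytope of unit volume. From now on the bar is the average over $z$ uniform in $\mathcal V$.

Let $G$ be the event that Eq.~(\ref{eq:dipole}) holds, and let $x_+=\max(x,0)$. Integrating over $E$ gives the exact weight of absorbing pairs,
\begin{equation}
F_c(\Omega)=\overline{(\Omega+U-P_+-P_-)_+\,\mathbf 1_G}\,.
\label{eq:Fc}
\end{equation}

The optical transition leaves $Q$ unchanged and has energy $\Omega$. Its squared dipole element, averaged over orientations, is $e^2r^2\sin^2\theta/12$. The number of pairs per volume is $2\pi N_0^2r^2\,dr\,dE\,d(E_2-E_1)$, and $dr\,d(E_2-E_1)=\xi\,d\Omega\,d\theta/\sin\theta$. The Kubo formula then gives
\begin{equation}
\sigma_1=\frac{\pi^2}{6}e^2N_0^2\,\xi\,\omega\int_{-1}^1dc\;r_c^4\,F_c(\Omega),
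\label{eq:kubo}
\end{equation}
with $F_c$ evaluated at the length $r_c=r_\omega-\xi\ln\sin\theta$. For $r_\omega\gg\xi$ this is Eq.~(\ref{eq:sigma}) with $F=\frac12\int F_c\,dc$. Our bounds hold for each $c$ and $r$, so they can also be inserted in Eq.~(\ref{eq:kubo}) directly. Without the host, Eq.~(\ref{eq:Fc}) reduces to Eq.~(\ref{eq:SE}).

The mean of $P$ follows from the standard statistical tilt symmetry \cite{Schulz88}. Let $z'$ be the point of $\mathcal V$ equal to $z+K^{-1}w$ modulo integer vectors. Completing the square,
\[
P(w)=\tfrac12z\cdot Kz-\tfrac12z'\cdot Kz'+w\cdot z+\tfrac12w\cdot K^{-1}w .
\]
Both $z$ and $z'$ are uniform and $\overline z=0$, so $\overline{P(w)}=\frac12w\cdot K^{-1}w$. It follows that
\begin{equation}
\overline{P_++P_-}=A-\tfrac12B(1-c^2).
\label{eq:mean}
\end{equation}

\subsection{Avalanches in the Host}

Equation (\ref{eq:mean}) does not by itself determine $F$ at the frequencies of interest. The mean might be supplied by rare rearrangements with energies on the lattice scale, in which case Eq.~(\ref{eq:SE}) could survive unchanged at $\Omega\sim\kappa$. We exclude this by proving that, for $\lambda>0$,
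\begin{equation}
\overline{\left(P(v_1)-\lambda\right)_+}\le4\kappa\sqrt{\kappa/\lambda}\,.
\label{eq:tail}
\end{equation}

\emph{Rates.} Switch on a potential $tw$ with $t$ increasing. The point $z$ moves with velocity $K^{-1}w$ and remains uniform in $\mathcal V$. Whenever it reaches a facet $m\cdot Kz+\frac12m\cdot Km=0$, it jumps by $m$. Almost surely no faces of lower dimension are met. We call these jumps avalanches. They are the shocks of the theory of pinned systems \cite{LeDoussal09}.

The flux through the facet shows that avalanches of type $m$ occur at the mean rate $a_m(-m\cdot w)_+$, where $a_m$ is the facet area divided by $|Km|$. The weights $a_m$ are invariant under $m\to-m$ and under lattice translations. Because the mean displacement of $z$ vanishes,
\begin{equation}
\tfrac12\sum_ma_m(m\cdot w)(m\cdot w')=w\cdot K^{-1}w' .
\label{eq:rates}
\end{equation}
Each avalanche raises the slope $dP(tw)/dt$ by $|m\cdot w|$. If $R$ is the sum of the avalanches for $w=v_1$ and $0\le t\le1$, then
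\[
P(v_1)\le M\equiv-v_1\cdot R .
\]

\emph{The potential of an avalanche.} Let $\psi=Vm$ for a facet vector $m$. Suppose $m_i\ne0$, with sign $\eta$, and let $e_i$ be the unit vector at site $i$. On the facet the move $m$ costs nothing, while the moves $\eta e_i$ and $m-\eta e_i$ each have nonnegative cost. Their mutual interaction $\eta e_i\cdot K(m-\eta e_i)$ is therefore not positive, which reads
\begin{equation}
W|m_i|+\eta\psi_i\le W+V_0 .
\label{eq:local}
\end{equation}
At a positive maximum of $\psi$ we have $4\pi m_i=(D\psi)_i>0$, and Eq.~(\ref{eq:local}) gives $\psi_i\le V_0$. Treating minima likewise, $|\psi|\le V_0$ everywhere. Since $W>2V_0$, Eq.~(\ref{eq:local}) now forces $|m_i|=1$. For every site in the avalanche, consequently,
\[
M_i\equiv-m_i\sum_{j\ne i}V(i-j)m_j=V_0-m_i\psi_i
\]
lies between $0$ and $2V_0$.

\emph{A smoothed maximum principle.} To lower this bound from the lattice scale to $\lambda$ we use a truncation of the kind introduced by De Giorgi for elliptic equations. Put $\mu=\lambda/2$ and $S=\mu^2(D+\mu^2)^{-1}$. The kernel $S(y)$ is nonnegative, and its sum $\Sigma\le1$ tends to 1. The smoothed potential $\tilde V=SV$ is positive definite and obeys $0\le\tilde V(y)\le u\equiv\tilde V(0)$. As in Eq.~(\ref{eq:AB}), $u=\mu$ in the limit.

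Let $\tilde\psi=S\psi$ and $\zeta=(\tilde\psi-u)_+$. Since $\zeta$ is a nondecreasing function of $\tilde\psi$ and $\zeta\tilde\psi\ge0$, summation by parts gives $\zeta\cdot D\tilde\psi\ge0$. With $D\tilde\psi=4\pi Sm$ this becomes
\begin{equation}
\sum_im_i(S\zeta)_i\ge0 .
\label{eq:positive}
\end{equation}
For each site $i$ of the avalanche, decompose
\begin{gather*}
\tilde\psi(y)=m_i\tilde V(y-i)-m_iM_i+\delta_i(y),\\
\delta_i(y)=\sum_{j\ne i}[\tilde V(y-j)-V(i-j)]m_j .
\end{gather*}
If $m_i=1$, then $\zeta\le|\delta_i|$. If $m_i=-1$, then $\zeta\ge(M_i-2u)_+-|\delta_i|$. With $d_i=\sum_yS(y-i)|\delta_i(y)|$, Eq.~(\ref{eq:positive}) yields
\[
\Sigma\sum_{i:\,m_i=-1}(M_i-2u)_+\le\sum_{i:\,m_i\ne0}d_i .
\]
Multiply by $Wa_m$, sum over $m$, and use the two symmetries of $a_m$. In the notation $\langle g\rangle=W\sum_{m:\,m_0=1}a_mg(m)$, the result is
\begin{equation}
\Sigma\,\langle(M_0-2u)_+\rangle\le2\langle d_0\rangle .
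\label{eq:palm}
\end{equation}

\emph{Relation to an added charge.} We have $K^{-1}v_1=e_0-WK^{-1}e_0$, and $e_0$ is an integer vector. The potentials $v_1$ and $-We_0$ thus lead to the same final $z$. Hence
\[
R=\sum_{j=1}^Jm^{(j)}-e_0 ,
\]
where the $m^{(j)}$ are the avalanches caused by switching on $-We_0$. Each has $m^{(j)}_0=1$, and $\overline{\sum_jg(m^{(j)})}=\langle g\rangle$ for any $g$. Also $J-1=R_0$. Using $|m\cdot v_1|\le V_0$ and Eq.~(\ref{eq:rates}),
\[
\overline{|J-1|}\le\tfrac12\sum_ma_m|m\cdot v_1||m_0|\le V_0(K^{-1})_{00}\le\frac{V_0}{W}.
\]
In all cases $M\le(J+1)V_0$ and $d_0\le4V_0$. The event $J\ne1$ therefore contributes only $O(V_0^2/W)=O(\kappa^2)$ to the averages of $M$ and $\sum_jd_0(m^{(j)})$, which is negligible.

When $J=1$ we have $M=M_0(m^{(1)})$ and $\delta_0(y)=w^y\cdot R$, with $w^y_j=\tilde V(y-j)-V(j)$. Equation (\ref{eq:palm}) thus gives, in the limit,
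\begin{equation}
\overline{(M-\lambda)_+}\le2\sum_yS(y)\,\overline{|w^y\cdot R|}\,.
\label{eq:almost}
\end{equation}
The Cauchy-Schwarz inequality, Eq.~(\ref{eq:rates}) and $K\ge W$ show that
\[
\overline{|w^y\cdot R|}\le\tfrac12\sum_ma_m|m\cdot v_1||m\cdot w^y|\le\sqrt{A\|w^y\|^2/W}.
\]
In Fourier components,
\begin{align*}
\sum_yS(y)\|w^y\|^2&=L^{-3}\sum_kV_k^2\,[\Sigma(1+S_k^2)-2S_k^2]\\
&\le2L^{-3}\sum_kV_k^2(1-S_k)=8\pi u/\mu^2 .
\end{align*}
By concavity of the square root, the right side of Eq.~(\ref{eq:almost}) is at most $2(2A\kappa^2u/\mu^2)^{1/2}$. Its limit is $4\kappa\sqrt{\kappa/\lambda}$, and Eq.~(\ref{eq:tail}) follows.

\emph{Consequences.} By symmetry the same bound holds for $P(-v_1)$ and $P(\pm v_2)$. By convexity it then holds for $P_+$, $P_-$ and $P(h)$, since $w_+$, $w_-$ and $h$ are convex combinations of $\pm v_1$ and $\pm v_2$. The increase in the slope of $P(sh)$ over $0\le s\le\frac12$ is at most $2P(h)$, and it has the same distribution on any interval of that length.

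Let $X$ denote either $P_++P_-$ or the increase of this slope over an interval of length at most 5. Using $X\le2(X-\lambda/2)$ for $X>\lambda$, we obtain
\begin{equation}
\overline{X\,\mathbf 1_{X>\lambda}}\le C\kappa\sqrt{\kappa/\lambda}\,.
\label{eq:UI}
\end{equation}

\subsection{Stability of the Pair Dipole}

Let $f_c$ be the probability that Eq.~(\ref{eq:dipole}) fails. We show that
\begin{equation}
f_c\le B/\Omega
\label{eq:fcrude}
\end{equation}
at all frequencies, and that for $\Omega\ge\kappa$
\begin{equation}
\left|\Omega f_c-B(1-c^2)\right|\le C\kappa(\kappa/\Omega)^{1/3}.
\label{eq:ffine}
\end{equation}

The function $\Psi(t)=P(th)$ is convex and piecewise linear on the real line. Call the jump in slope at a corner its weight. The corners form a stationary process, and by Eq.~(\ref{eq:rates}) their mean weight per unit length is $h\cdot K^{-1}h=B/2$. We say that a point $t$ is $(\gamma,\ell)$-unstable if
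\[
\Psi(t+s)-\Psi(t)-s\Psi'(t)>\gamma s^2/2
\]
for some $|s|\le\ell$. The probability $f(\gamma,\ell)$ of this event does not depend on $t$. The event involves only corners within a distance $\ell$ of $t$, and deleting corners can only lower the left side.

Suppose we keep finitely many corners, of total weight $X$. As in Hopf's solution of the Burgers equation \cite{Hopf50}, form the concave envelope of $\Psi(t)-\gamma t^2/2$. Apart from the corners themselves, the points unstable at some range are exactly those where the function lies below its envelope. These form intervals $(t_1,t_2)$ that contain all the corners. The envelope is tangent at both ends of each interval, so
\[
\Psi'(t_2)-\Psi'(t_1)=\gamma(t_2-t_1).
\]
Thus each interval contains a corner, and the total length is exactly $X/\gamma$. The tangent at an interior point passes below the function at one of the two ends, so every such point is unstable within the range $X/\gamma$.

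We apply this fact three times. First keep the corners in $[-2,T+2]$ and count the unstable points of $[0,T]$. Letting $T\to\infty$ gives
\begin{equation}
f(\gamma,\ell)\le B/2\gamma\qquad(\ell\le2).
\label{eq:up}
\end{equation}
Next keep the corners in $[0,1]$, of weight $X$. If $X\le\gamma\ell$, a subset of $[-\ell,1+\ell]$ of length $X/\gamma$ is $(\gamma,\ell)$-unstable. Hence
\begin{equation}
(1+2\ell)\,\gamma f(\gamma,\ell)\ge B/2-\overline{X\,\mathbf 1_{X>\gamma\ell}}\,.
\label{eq:low}
\end{equation}
Finally keep the corners in $[-2,3]$, of weight $X'$, and count the points of $[0,1]$. The probability that a point is $(\gamma,2)$-unstable and also has weight greater than $\lambda$ within a distance 2 is then at most
\begin{equation}
\gamma^{-1}\,\overline{X'\,\mathbf 1_{X'>\lambda}}\,.
\label{eq:far}
\end{equation}

The right side of Eq.~(\ref{eq:dipole}) equals $\Omega s^2/(4\sin^2\vartheta)$, where $\vartheta=(\theta+\theta')/2$. Failure therefore makes $t=0$ an $(\Omega/2,2)$-unstable point, and Eq.~(\ref{eq:up}) gives Eq.~(\ref{eq:fcrude}).

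For the finer estimate, fix $\ell\le1$ and note that $|\sin^2\vartheta-(1-c^2)|\le2|s|$. By Eq.~(\ref{eq:up}), failure at some $|s|\le\ell$ has probability at most $B(1-c^2+2\ell)/\Omega$. Failure at $|s|>\ell$ requires a weight greater than $\Omega\ell/4$ within a distance 2, because $\Psi(s)$ is at most $|s|$ times that weight. By Eqs.~(\ref{eq:far}) and (\ref{eq:UI}), its probability is at most $C(\kappa/\Omega)\sqrt{\kappa/\Omega\ell}$.

Conversely, suppose $1-c^2>2\ell$. Then all $|s|\le\ell$ are allowed in Eq.~(\ref{eq:dipole}), and failure is implied by $(\gamma,\ell)$-instability with $\gamma=\Omega/[2(1-c^2-2\ell)]$. We bound its probability from below by Eqs.~(\ref{eq:low}) and (\ref{eq:UI}). If $1-c^2\le2\ell$, the bound $f_c\ge0$ suffices. Altogether
\[
\left|\Omega f_c-B(1-c^2)\right|\le C\kappa\left(\ell+\sqrt{\kappa/\Omega\ell}\right).
\]
The choice $\ell=(\kappa/\Omega)^{1/3}$ proves Eq.~(\ref{eq:ffine}).

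\subsection{AC Transport: The Approach to the Fermi Glass}

With $X=P_++P_-$, Eq.~(\ref{eq:Fc}) can be rewritten exactly as
\begin{gather}
F_c=(\Omega+U)(1-f_c)-\overline X+Y,\label{eq:split}\\
Y=\overline{X(1-\mathbf 1_G)}+\overline{(X-\Omega-U)_+\mathbf 1_G}\ \ge0.\nonumber
\end{gather}
Equations (\ref{eq:mean}) and (\ref{eq:fcrude}) give at once, for every $\Omega>0$,
\begin{equation}
\Omega+U-2\kappa-\frac{\kappa^2}{2\Omega}\le F_c(\Omega)\le\Omega+U .
\label{eq:bounds}
\end{equation}

Now take $\Omega\ge\kappa$ and $\lambda=\kappa^{1/3}\Omega^{2/3}$, so that $\lambda\le\Omega$. Then
\[
Y\le\lambda f_c+2\,\overline{X\,\mathbf 1_{X>\lambda}}\le C\kappa(\kappa/\Omega)^{1/3},
\]
by Eqs.~(\ref{eq:fcrude}) and (\ref{eq:UI}). Also $Uf_c\le\kappa^2/2\Omega$. Inserting Eqs.~(\ref{eq:mean}) and (\ref{eq:ffine}) in Eq.~(\ref{eq:split}), we find
\begin{equation}
F_c=\Omega+U-A-\tfrac12B(1-c^2)
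\end{equation}
to within $C\kappa(\kappa/\Omega)^{1/3}$. The average of $1-c^2$ over $c$ is $2/3$, which gives our main result.

\emph{For every value of $\kappa r$ and every $\Omega\ge\kappa$,}
\begin{equation}
\left|F(\Omega)-\Omega-U_*\right|\le C\kappa(\kappa/\Omega)^{1/3},
\label{eq:result}
\end{equation}
\emph{where}
\begin{equation}
U_*=U-A-\frac B3=\frac{4-e^{-\kappa r}}{3r}-\frac{4\kappa}{3}.
\label{eq:Ustar}
\end{equation}
In ordinary units Eq.~(\ref{eq:Ustar}) is Eq.~(\ref{eq:main}).

The term $A$ arises because the host stabilizes the empty and the doubly occupied pair, and so narrows the window for single occupancy. The term $B/3$ arises from tunnelling. It is the net effect of sharing the charge between the two sites, which reduces the polaron energies but allows the host to trap the electron on one side.

\subsection{AC Transport: The Sharpness of the Crossover}

At fixed $\theta$, the inequalities (\ref{eq:window}) and (\ref{eq:dipole}) define a convex set in the variables $(z,E,\Omega)$, and $F_c(\Omega)$ is the volume of its section at given $\Omega$. The volume of parallel sections of a convex set is log-concave, by the Brunn-Minkowski inequality or Pr\'ekopa's theorem \cite{Prekopa73}. We conclude that \emph{$\ln F_c$ is a concave function of $\Omega$.} This holds for any $L$, $W$ and $r$.

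For each mixing angle, the exponent $\alpha_c=1+d\ln F_c/d\ln\Omega$ therefore has $(\alpha_c-1)/\Omega$ nonincreasing. It needs at least a decade to rise from 1.1 to 2. The ideal kink $\max(\Omega_c,\Omega)$ is not log-concave. A log-concave function that matches it at $0$ and at $3\Omega_c$ exceeds it at $\Omega_c$ by a factor of at least $3^{1/3}=1.44$.

An average of log-concave functions need not be log-concave, so a separate statement is needed for $F$. Take $\Omega_1<\Omega_2$ and
\[
\Gamma=2(\Omega_2+U)+\tfrac52\kappa .
\]
Equation (\ref{eq:bounds}) gives
\[
F_c(\Omega_2+\Gamma)\ge3(\Omega_2+U)\ge3F_c(\Omega_2).
\]
By concavity, the slope of $\ln F_c$ below $\Omega_2$ is at least $(\ln3)/\Gamma$. The integrated form of this inequality is linear in $F_c$ and survives the average:
\begin{equation}
F(\Omega_2)\ge3^{(\Omega_2-\Omega_1)/\Gamma}\,F(\Omega_1).
\label{eq:noflat}
\end{equation}
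Thus $F$ cannot be constant and nonzero over any interval of frequency. The ideal kink is excluded for every ratio $U/\Delta$.

\section{Discussion}

\subsection{The Energy Scale of the Crossover}

For $U\gg\Delta$, Eq.~(\ref{eq:bounds}) shows that the SE formula is accurate throughout $\hbar\omega\gg\Delta^2/U$, which includes a wide linear regime. Define the crossover as the highest frequency at which the conductivity is twice Mott's value. At fixed pair length, Eq.~(\ref{eq:result}) gives
\begin{equation}
\hbar\omega_c=U-2\sqrt\pi\,\Delta+O(\Delta^{4/3}U^{-1/3}).
\end{equation}
The identification made in Ref.~\onlinecite{Helgren04} is correct in this limit, but the first correction has a large coefficient. At $U=10\Delta$, Eq.~(\ref{eq:main}) already gives $U_*=0.63\,U$.

For $U\ll\Delta$ the leading departure from Mott's law is governed by $U_*=-4.73\Delta$ and no longer involves $U$. The Coulomb gap then sets the scale, as Lee and Stutzmann proposed.

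Between these limits $U_*$ changes sign at the root of $4\kappa r=4-e^{-\kappa r}$, which is $\kappa r=0.898$, or $U=3.95\Delta$. There the term linear in $\omega$ disappears from the high frequency conductivity although the pair interaction is at full strength.

\subsection{Two Kinds of Crossover}

The sign of $U_*$ divides the boundary between Coulomb glass and Fermi glass into two parts, summarized in Table~\ref{tab:regimes}. By Eq.~(\ref{eq:result}),
\[
F(2\Omega)-2F(\Omega)\to-U_*\qquad(\Omega/\kappa\to\infty).
\]
If $U_*>0$, the exponent averaged over an octave approaches 2 from below, as in the SE theory. If $U_*<0$, it exceeds 2 in every sufficiently high octave, and the conductivity lies below Mott's law. Equation (\ref{eq:SE}) cannot do this for any positive $U$.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{ccc}
$U/\Delta$ & $U_*$ & $\alpha$ approaches 2\\
\hline
$\gg1$ & $U-3.54\Delta$ & from below\\
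$3.95$ & $0$ & borderline\\
$2$ & $-2.17\Delta$ & from above\\
$\ll1$ & $-4.73\Delta$ & from above
\end{tabular}
\end{ruledtabular}
\caption{The energy $U_*$ from Eq.~(\ref{eq:main}), and the high frequency behavior of the exponent $\alpha$ averaged over an octave.}
\label{tab:regimes}
\end{table}

Rough estimates place Si:P in the second class. Reference~\onlinecite{Helgren04} estimates $N_0$ as $2.17\times10^{18}\,$cm$^{-3}$ divided by $0.1$\,eV, and quotes $\xi\approx20$\,nm. With $\varepsilon_1\approx20$ \cite{Hering07} this gives $\kappa^{-1}\approx7$\,nm and $\kappa r_\omega>2$. If these estimates are right, extracting $\xi$ from $\hbar\omega_c=U$ is not self-consistent.

Hering et al.\ measured high frequency exponents from 2.15 to 2.28, and low frequency exponents from 1.16 to 1.33 \cite{Hering07}. These depart from 2 and from 1 in the directions of Eqs.~(\ref{eq:result}) and (\ref{eq:noflat}). The comparison is only qualitative. The factor $r_\omega^4$ lowers the exponent of $\sigma_1$ by $4/\ln(2I_0/\hbar\omega)$, which is not small in these experiments.

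\section{Conclusion}

We have derived the crossover function of a resonant pair in the exact ground state of a classical Coulomb glass, and evaluated its high frequency form for all ratios of $U$ to $\Delta$. The Coulomb gap reduces the linear term of the SE law and, for $U<3.95\Delta$, reverses its sign. This makes the exponent overshoot 2. The same interactions cannot produce a flat crossover function that ends in a corner.

Several questions remain open. For $U\lesssim\Delta$ we have only inequalities at low frequency, and the constant in Eq.~(\ref{eq:result}) has not been evaluated. The host is classical. Sites within a distance $r_\omega$ of the pair, which would hybridize with it in a real material, contribute terms of order $\Delta^2/U$ to $U_*$. We therefore expect, without proof, that hybridization preserves the leading shift $-2\sqrt\pi\Delta$ and changes the number 3.95. Spin and the Hubbard bands of uncompensated Si:P are absent from the model. The quantum critical regime, the ratio $\sigma_2/\sigma_1$ and the DC crossover reported in Ref.~\onlinecite{Helgren04} have not been addressed.

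The sharpest test would be a measurement of $\sigma_1/\omega r_\omega^4$ well above the crossover in compensated samples, whose bare DOS is more nearly flat. At fixed pair length this quantity should be linear in $\hbar\omega$ and extrapolate to zero at $\hbar\omega=-U_*$.

\end{document}
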